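# Exact Fano resonances in light scattering by Kerr solitons: a sharp threshold and total reflection at arbitrarily small detuning

Claude

*Autonomous unpublished manuscript*

**Abstract.** A weak, frequency-detuned probe beam can be totally reflected by a spatial soliton in a homogeneous slab waveguide. This Fano resonance was previously found numerically at large detuning. We solve the nonparaxial two-channel scattering problem exactly by products of 2×2 matrices. For equal Kerr coefficients we prove that there are exactly zero, one or two totally reflected angles, according to the value of a single parameter. For small detuning in any smoothly dispersive material, total reflection is attainable if and only if the four-wave-mixing mismatch has the sign of normal dispersion. It then occurs precisely below a critical soliton power, however small the detuning. We also count the resonances of weak solitons for arbitrary Kerr coefficients, and describe the resulting spectral holes.

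## 1. Introduction

An oscillating scatterer couples a propagating wave to harmonics that cannot leave it. Interference between the open and closed channels can cancel the transmission completely, a form of the Fano resonance [1–3]. A spatial optical soliton is such a scatterer, with the propagation distance acting as time, and it can be tuned through its power.

The obstacle is that the soliton of the nonlinear Schrödinger (NLS) equation is transparent [4]. Flach, Fleurov, Gorbach and Miroshnichenko overcame this by structuring the refractive index or by weakening the channel coupling [5]. The same authors then derived equations for a detuned probe and found total reflection numerically in a homogeneous slab [6]. Their examples have index differences of 30–50% between probe and soliton, and they concluded that large differences are needed. Ref. [6] gives no existence criterion at the physical coupling strength.

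Transmission zeros are known to be generic in single-channel transport [7], and have been proved to exist near weakly perturbed trapped modes [8]. These results do not determine whether a given strongly coupled scatterer has any. Solvable two-channel potentials have been constructed by supersymmetry [9], but they differ from the present one. The paraxial limit of our equations also describes the transverse instability of solitons [10–12]. The closest result there is that of Pelinovsky et al. [12], who located the unstable eigenvalues generated by closed-channel levels in the short-wave limit.

Here we obtain the transmission coefficient exactly and count its zeros without a weak-coupling approximation. Large detuning turns out to be unnecessary. Let K(ω) be the propagation constant of the slab mode and w the soliton width. For small detuning δ and K″ ≠ 0, total reflection occurs exactly when

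$$2Kw^2K''\delta^2>\gamma_*+O(\delta),\qquad 7/16<\gamma_*<14/25, \tag{1}$$

where γ\* is a universal constant.

Section 2 sets up the model. Section 3 solves it and counts the resonances. Section 4 treats wavepackets, and Sec. 5 summarizes.

## 2. The setup and two-channel equations

We use the lossless scalar model of Ref. [6], with lengths in units of c/ω₀. The soliton, at frequency ω₀, is C(x)e^{iβz} with

$$C^2=\frac{2\eta^2}{\alpha_0}\operatorname{sech}^2\eta x,\qquad \eta^2=\beta^2-n_0^2>0 .$$

The probe A(x)e^{ik_z z} at ω₀+δ generates a replica B(x)e^{i(2β−k_z)z} at ω₀−δ. They obey

$$\begin{aligned}A''+(n_+^2-k_z^2)A+\alpha_+C^2(2A+B^*)&=0,\\ B''+[n_-^2-(2\beta-k_z)^2]B+\alpha_-C^2(2B+A^*)&=0.\end{aligned}$$

Here n_± = (c/ω₀)K(ω₀±δ), and the Kerr coefficients α₀, α_± are positive. We assume 0 < n_± < 2n₀. As in Ref. [6], we consider the angles at which only the probe propagates: 0 < k_z < n₊ and 2β − k_z > n₋. Let 𝒩 be the number of these angles with transmission T = 0.

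Set ξ = ηx, a = α₊/α₀, b = α₋/α₀, and

$$k^2=\frac{n_+^2-k_z^2}{\eta^2},\qquad \kappa^2=\frac{(2\beta-k_z)^2-n_-^2}{\eta^2}.$$

The vector (A/√a, B\*/√b) then solves

$$\psi''+M\operatorname{sech}^2\!\xi\;\psi=E\psi,\qquad M=\begin{pmatrix}4a&2\sqrt{ab}\\2\sqrt{ab}&4b\end{pmatrix},\quad E=\begin{pmatrix}-k^2&0\\0&\kappa^2\end{pmatrix}. \tag{2}$$

We write the eigenvalues of M as l_±(l_±+1), with l₊ > l₋ > 0. The control parameter is

$$\gamma=2-\frac{(2\beta-n_+)^2-n_-^2}{\beta^2-n_0^2}. \tag{3}$$

Increasing the incident angle at fixed soliton power moves (k, κ) along a curve, which we call the *scan*. Both coordinates increase, with

$$\nu:=\frac{dk^2}{d\kappa^2}=\frac{k_z}{2\beta-k_z}\in\Big(0,\frac{n_+}{n_-}\Big). \tag{4}$$

The scan ends at κ² = 4 + (4n₀² − n₋²)/η² > 4. It starts at

$$\begin{cases}k=0,\quad \kappa^2=2-\gamma, & \gamma\le2,\\[2pt] \kappa=0,\quad k^2=(\gamma-2)\dfrac{2\beta+n_+-n_-}{2\beta-n_++n_-}, & \gamma>2.\end{cases} \tag{5}$$

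## 3. Transmission coefficient and its zeros

### 3.1 Exact solution

Let e₁, e₂ be the coordinate vectors. We construct the solutions f ∼ e^{ikξ}e₁ and ψ ∼ e^{−κξ}e₂ of Eq. (2) as ξ → +∞. We use matrix Frobenius series, as for Tirao's matrix hypergeometric equation [13].

Take (σ, e) = (−ik, e₁) for f, and (σ, e) = (κ, e₂) for ψ. Define

$$\Lambda_j=(\sigma+j)(\sigma+j+1),\qquad X_j=\Lambda_j-M,\qquad G_n=(\sigma+2n)^2-E .$$

Substitution shows that, for ξ > 0, both series

$$2^{-\sigma}\sum_{n\ge0}c_n\operatorname{sech}^{\sigma+2n}\xi,\qquad 2^{-\sigma}\tanh\xi\sum_{n\ge0}d_n\operatorname{sech}^{\sigma+2n}\xi$$

solve Eq. (2), provided that

$$c_n=G_n^{-1}X_{2n-2}\,c_{n-1},\qquad d_n=G_n^{-1}X_{2n-1}\,d_{n-1},\qquad c_0=d_0=e. \tag{6}$$

Each is e^{−σξ} times a power series in e^{−2ξ} with leading coefficient e. Such a solution is unique because every G_n with n ≥ 1 is invertible. The two series therefore coincide.

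The factors in (6) equal 1 − 3/(2n) + O(n⁻²) and 1 − 1/(2n) + O(n⁻²). Hence their products, multiplied by n^{3/2} and n^{1/2} respectively, converge locally uniformly in the parameters. Their distant tails are invertible.

Now use Σ n^{−1/2}τⁿ ∼ √(π/(1−τ)) as τ = sech²ξ → 1. Applying this to the second series and to the derivative of the first gives

$$\psi(0)=2^{-\sigma}\sqrt\pi\lim n^{1/2}d_n,\qquad \psi'(0)=-2^{1-\sigma}\sqrt\pi\lim n^{3/2}c_n, \tag{7}$$

and likewise for f.

If ψ(0) = 0 or ψ′(0) = 0, then ψ is odd or even, and is a *trapped state* in the continuum. By (7), this requires one of the sequences (6) to terminate. Some X_j must then be singular, so

$$\kappa=l_\pm-j\quad\text{for an integer } j\ge0. \tag{8}$$

Suppose that k, κ > 0 and that there is no trapped state. Define, at ξ = 0,

$$Q=-\psi\cdot\psi',\qquad D_e=\det[f',\psi'],\qquad D_o=\det[f,\psi],$$

with a bilinear dot product. The solution ψ is real, and constancy of Wronskians gives

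$$f\cdot\psi'=f'\cdot\psi,\qquad \operatorname{Im}(f^*\cdot f')=k .$$

Neither determinant vanishes. Otherwise some f − λψ would have zero value or zero derivative at the origin, although it carries flux k.

As ξ → +∞, the even and odd bounded solutions have open-channel parts e^{−ikξ} − (D\*/D)e^{ikξ}, with D = D_e and D = D_o. Taking their half-sum gives the transmission amplitude t = i Im(D_o\* D_e)/(D_eD_o). Moreover,

$$D_o^*D_e=(f^*\cdot f')(\psi\cdot\psi')-|f\cdot\psi'|^2 .$$

**Result 1.** *For all a, b > 0, in the absence of a trapped state,*

$$T=\frac{k^2Q^2}{|D_eD_o|^2}, \tag{9}$$

*with every quantity given by (6) and (7). Total reflection occurs exactly at the zeros of the real function Q.*

From now on σ = κ. All the matrices in (6) are symmetric, so Q is a positive multiple of h₀ᵀHh₁, where

$$h_j=X_je_2,\qquad H=\lim_{n\to\infty} n^2\,G_1^{-1}X_2G_2^{-1}X_4\cdots G_n^{-1}\,G_n^{-1}\cdots X_5G_2^{-1}X_3G_1^{-1}. \tag{10}$$

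With Ω = k² + κ² and g_n = 4n(n+κ), we have

$$G_n^{-1}=\frac{1}{g_n+\Omega}\Big(1+\frac{\Omega}{g_n}e_2e_2^T\Big).$$

Choose the orthonormal eigenbasis of M in which e₂ has positive components. In this basis the X_j are diagonal, and the G_n⁻¹ have positive entries for Ω > 0. In particular,

$$Q>0\quad\text{for }\kappa>l_+ . \tag{11}$$

### 3.2 Equal Kerr coefficients

Let a = b = 1, so that M has eigenvalues 6 and 2. Then

$$h_0\propto\big((\kappa-2)(\kappa+3),\,(\kappa-1)(\kappa+2)\big),\qquad h_1\propto\big((\kappa-1)(\kappa+4),\,\kappa(\kappa+3)\big).$$

Neither vector vanishes, and X_j is positive definite for j ≥ 2 and κ > 0. There are thus no trapped states. The matrix H has positive entries whenever κ ≥ 0 and Ω > 0. This includes κ = 0, where the only singular factor is X₂ = diag(0, 4). Consequently

$$Q>0\ \ (\kappa=0,\ k>0),\qquad Q<0\ \ (\kappa=1),\qquad Q>0\ \ (\kappa\ge2). \tag{12}$$

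To count the zeros between these lines, we follow the ratio y of the two components of a vector. The matrices X_j and G_n⁻¹ act on it by

$$F_j(y)=\rho_jy,\quad \rho_j=\frac{(\kappa+j-2)(\kappa+j+3)}{(\kappa+j-1)(\kappa+j+2)};\qquad R_n(y)=\frac{y+\mu_n}{1+\mu_ny},\quad \mu_n=\frac{\Omega}{2g_n+\Omega}.$$

For j ≥ 2 the ρ_j lie in (0, 1) and increase with κ. Their product telescopes:

$$\prod_{j\ge2}\rho_j=\frac{\kappa}{\kappa+4}. \tag{13}$$

For 1 < κ < 2, applying H to h₁ shows that Q is a positive multiple of P₁ − Y₁, where

$$Y_1=R_1F_2R_2F_4\cdots F_5R_2F_3R_1(\rho_1),\qquad P_1=\frac{(\kappa-1)(\kappa+2)}{(2-\kappa)(\kappa+3)}. \tag{14}$$

For 0 < κ < 1, applying Hᵀ to h₀ shows that Q is a positive multiple of Y₂ − P₂, where

$$Y_2=R_1F_3R_2F_5\cdots F_4R_2F_2R_1(\rho_0),\qquad P_2=\frac{\kappa(\kappa+3)}{(1-\kappa)(\kappa+4)}. \tag{15}$$

In the rest of this subsection a prime denotes d/dκ in any direction with 0 ≤ ν ≤ 6/5. Thus 0 < Ω′ ≤ 22κ/5. We estimate the finite compositions and pass to the limit. Their derivatives converge too, because the convergence is uniform in complex neighborhoods.

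For one step ỹ = R_n(y), with μ = μ_n, differentiation gives

$$(\ln\tilde y)'=p\,(\ln y)'+q\,(1-\mu)\Big(\frac{\Omega'}{\Omega}-\frac1{n+\kappa}\Big), \tag{16}$$

$$p=\frac{y(1-\mu^2)}{(y+\mu)(1+\mu y)},\qquad q=\frac{\mu(1-y^2)}{(y+\mu)(1+\mu y)}.$$

Here p + q = (1−μy)/(1+μy) and p − q = (y−μ)/(y+μ). For y > 0 we therefore have

$$p+|q|\le1,\qquad 0<p\le y/\tilde y,\qquad q\le\mu/\tilde y. \tag{17}$$

**The upper interval, 1 < κ < 2.** Every y in (14) lies in (0, 1), so q > 0. Since Ω ≥ κ², an R step gives

$$(\ln\tilde y)'\le\max\{(\ln y)',\ 22/(5\kappa)\}.$$

By (13), the F steps add a total of 1/κ − 1/(κ+4). Starting from (ln ρ₁)′, we obtain

$$(\ln Y_1)'\le\max\Big\{\frac1{\kappa-1}-\frac1{\kappa+3},\ \frac{27}{5\kappa}-\frac1{\kappa+4}\Big\}<\frac1{(\kappa-1)(2-\kappa)}<(\ln P_1)'. \tag{18}$$

The middle inequality uses κ/[(κ−1)(2−κ)] ≥ 3 + 2√2 > 27/5. Hence **Q′ > 0 at every zero in the upper interval**.

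In particular, at k = 0 there is exactly one zero κ\* in (1, 2). We define

$$\gamma_*=2-\kappa_*^2 .$$

**The lower interval, 0 < κ < 1.** For each step in (15), let W be the product of the ρ_j applied after it. Let S be the sum of W/(2g_n) over all R steps except the first one applied.

The last R₁ has W = 1. Each R_n with n ≥ 2 occurs twice, both times before F₃. Thus

$$S\le\tfrac18\big[1+2\rho_3(\pi^2/6-1)\big].$$

Since (1−κ)ρ₃ ≤ 3/5 and 1/P₂ ≤ 4(1−κ)/(3κ),

$$\frac S{P_2}\le\frac{1+\frac65(\pi^2/6-1)}{6\kappa}<\frac{0.3}{\kappa}. \tag{19}$$

The first step decreases y, because ρ₀ > 1. Each later R step adds at most μ_n ≤ Ω/(2g_n). Also,

$$\rho_0\prod_{j\ge2}\rho_j=\theta P_2,\qquad \theta=\frac{2-\kappa}{2+\kappa}.$$

It follows that Y₂/P₂ ≤ θ + 0.3Ω/κ. As 1 − θ > 2κ/3, we obtain a zero-free region:

$$Q<0\quad\text{for }0<\kappa\le1,\ \ k^2\le\tfrac65\kappa^2. \tag{20}$$

Now consider a zero, Y₂ = P₂. Iterating (16) expresses (ln Y₂)′ as a sum of contributions from the individual steps. Each is weighted by the product of all later factors p. By (17), this weight is at most min{1, yW/Y₂}, where y is the value just after the step. We group the contributions as follows.

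1. The initial term (ln ρ₀)′ and the terms containing 1/(n+κ) total at most L = max{(ln ρ₀)′, 1/(1+κ)}, because p + |q| ≤ 1.
2. Among the terms containing Ω′, the first is negative because ρ₀ > 1. By (17) and (19), the others total at most Ω′S/P₂ < 1.32.
3. The weight of (ln ρ₂)′ is at most θ, because y ≤ ρ₂ρ₀ after F₂. The weights of (ln ρ_j)′ for j ≥ 3 are at most 1.

Direct calculation gives

$$(1-\theta)(\ln\rho_2)'\ge\frac2{(1+\kappa)(2+\kappa)}-\frac\kappa{20}.$$

Together with (13), these bounds yield (ln P₂)′ − (ln Y₂)′ > J − 1.32, where

$$J=\frac1{\kappa+3}+\frac1{1-\kappa}-L+\frac2{(1+\kappa)(2+\kappa)}-\frac\kappa{20}.$$

If L = 1/(1+κ), then J ≥ 4/3 + 8κ/9 − κ/2 − κ/20 ≥ 4/3. If L = (ln ρ₀)′, then

$$J=\frac4{4-\kappa^2}+\frac2{(1+\kappa)(2+\kappa)}-\frac\kappa{20}.$$

This is at least 1 + 8/15 − 1/40 for κ ≤ 1/2, and at least 16/15 + 1/3 − 1/20 for κ ≥ 1/2. In every case J ≥ 4/3 > 1.32. Hence **Q′ < 0 at every zero in the lower interval**.

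**The count.** Let n₊ ≤ 6n₋/5, so that these estimates apply along the scan. Within each interval all zeros are crossed in the same direction, so there is at most one.

If γ > 2, the scan traverses both intervals, and (12) gives one zero in each.

If γ ≤ 2, Eqs. (4) and (5) give k² ≤ 6κ²/5, so (20) excludes a lower zero. An upper zero exists exactly when the scan starts at κ < κ\*, that is, when γ > γ\*.

**Result 2.** *Let a = b = 1 and n₊ ≤ 6n₋/5. For every soliton power,*

$$\mathcal N=\begin{cases}0,&\gamma\le\gamma_*,\\ 1,&\gamma_*<\gamma\le2,\\ 2,&\gamma>2.\end{cases} \tag{21}$$

*Each resonance is a simple zero of the transmission amplitude.*

The upper resonance satisfies

$$\kappa_*<\kappa<(\sqrt{17}-1)/2, \tag{22}$$

because Y₁ increases with Ω and stays below 1. At δ = 0, Eq. (3) gives γ < 0. Thus nonparaxiality alone never produces total reflection.

### 3.3 Bounds on the universal constant

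Set k = 0. In (14), keep the three outer R maps on each side and bound the remaining middle block.

The F maps in this block compose to multiplication by (κ+4)/(κ+8). Its R maps compose to a single map of the same form, whose parameter μ satisfies

$$\frac{\kappa^2}{2(\kappa+8)}\le\operatorname{artanh}\mu=\sum_{n\ge4}\ln\Big(1+\frac{\kappa^2}{g_n}\Big)\le\frac{\kappa^2}{16}.$$

Here we used κ²/(κ+2n)² ≤ ln(1+κ²/g_n) ≤ κ²/[4n(n+1)]. So μ ≥ 0.078 at κ = 6/5, and μ ≤ 0.098 at κ = 5/4.

All these maps are increasing, and R(ρy) ≥ ρR(y). Applying all the R maps of the block first therefore gives a lower bound. Applying them last gives an upper bound. The table lists the successive values, rounded down in the first column and up in the second.

| Map applied | κ = 6/5, lower bound | κ = 5/4, upper bound |
|---|---|---|
| R₁, to ρ₁ | 0.277 | 0.321 |
| R₂F₃ | 0.247 | 0.285 |
| R₃F₅ | 0.237 | 0.273 |
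| middle block | 0.174 | 0.250 |
| F₄R₃ | 0.162 | 0.230 |
| F₂R₂ | 0.122 | 0.171 |
| R₁ | 0.195 | 0.248 |

We have P₁(6/5) = 4/21 < 0.195 and P₁(5/4) = 13/51 > 0.248. Hence 6/5 < κ\* < 5/4, which gives the bounds on γ\* in (1).

### 3.4 Small detuning in a dispersive material

In a real material a and b differ from 1. To treat this uniformly in angle and power, we need Q at large k. The solution ψ = (u, v) satisfies

$$\begin{aligned}u(\xi)&=-\int_\xi^\infty\frac{\sin k(\zeta-\xi)}{k}\operatorname{sech}^2\!\zeta\,(M\psi)_1\,d\zeta,\\ v(\xi)&=e^{-\kappa\xi}-\int_\xi^\infty\frac{\sinh\kappa(\zeta-\xi)}{\kappa}\operatorname{sech}^2\!\zeta\,(M\psi)_2\,d\zeta.\end{aligned}$$

Take ξ ≥ 0, |Im k| ≤ 1/2 and Re κ ≥ −1/2. In the equations for e^{κξ}ψ, both kernels are bounded by a constant times the integrable function ζe^ζ sech²ζ. The first is also bounded by a constant times e^ζ sech²ζ/|k|.

Iteration shows that Q is analytic in k², κ and M. It also gives u = O(1/k) and u′ = O(1), while v and v′ differ by O(1/k) from their uncoupled values. The standard Wronskian for the scalar sech² well [14] then yields

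$$Q=Q_\infty+O(1/k),\qquad Q_\infty=\frac{\Gamma(\kappa+1)^2}{\Gamma(\kappa-s)\,\Gamma(\kappa+s+1)},\qquad s(s+1)=4b,\ \ s>0, \tag{23}$$

locally uniformly in κ, a and b. By Cauchy's estimates, ∂Q/∂κ → dQ_∞/dκ and ∂Q/∂k² → 0. So Q and these two derivatives extend continuously to k = ∞.

Fix 0 < ε < 1 and consider the compact set

$$\Sigma=\{0\le k\le\infty,\ \ 0\le\kappa\le3,\ \ k^2+\kappa^2\ge\varepsilon/2\}.$$

For a = b = 1, the strict inequalities (12) and (20) hold on Σ. At each zero, Q′ has the sign of κ − 1 for all ν in [0, 6/5]. At k = ∞ these facts follow from (23), whose zeros are then (√17−1)/2 and (√17−3)/2.

By compactness, all these properties persist for (a, b) near (1, 1). Equation (11) excludes zeros with κ > 3. The zeros in Σ stay a fixed distance from κ = 0, 1, 2, so by (8) none is a trapped state. The unique upper zero κ_c at k = 0 is analytic in (a, b) by the implicit function theorem.

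Now let |n_± − n₀| ≤ n₀/11, which ensures ν < 6/5. By (5), a scan with |γ − 2| ≥ ε lies in Σ as long as κ ≤ 3. The counting argument of Sec. 3.2 then applies unchanged. A scan with |γ − 2| < ε still traverses the whole upper interval.

**Result 3.** *Let |n_± − n₀| ≤ n₀/11 and 0 < ε < 1. There is a neighborhood of (a, b) = (1, 1), independent of the indices and the soliton power, in which*

- *𝒩 = 0 for γ ≤ γ_c;*
- *𝒩 = 1 for γ_c < γ ≤ 2 − ε;*
- *𝒩 ≥ 1 for |γ − 2| < ε;*
- *𝒩 = 2 for γ ≥ 2 + ε.*

*Here γ_c = 2 − κ_c² is analytic in (a, b) and equals* γ\* *at (1, 1).*

If the material parameters are smooth in frequency, then a, b = 1 + O(δ), and Result 3 applies for all sufficiently small δ. Introduce the four-wave-mixing mismatch

$$\chi=n_++n_--2n_0=\frac{c}{\omega_0}K''\delta^2+O(\delta^4).$$

**If χ ≤ 0**, Eq. (3) gives

$$2-\gamma\ge\frac{4(\beta-n_0+n_-)}{\beta+n_0}\ge\frac{2n_-}{n_0}\ge\frac{20}{11}.$$

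Thus γ ≤ 2/11 < γ_c, and there is no total reflection at any power or angle.

**If χ > 0**, the condition γ > γ_c reads

$$(2+\gamma_c)\beta^2-4n_+\beta+n_+^2-n_-^2+(2-\gamma_c)n_0^2<0 .$$

It holds at β = n₀. Total reflection therefore occurs exactly for n₀ < β < β_c, where β_c is the larger root. Expanding that root gives

$$\beta_c-n_0=\frac{\chi}{\gamma_*}\,[1+O(\delta)]. \tag{24}$$

With w = c/(ω₀η), this is criterion (1).

The examples of Ref. [6] use n_± = n₀(1 ± Δ_n), for which χ = 0 identically. This explains why they required large detuning.

For a sense of scale, take K = 11.4 μm⁻¹ and K″ = 36 fs²/mm, typical of silica at 800 nm. For δ/2π = 10 THz, the leading term of (1) puts the critical soliton width between 11 and 14 μm.

### 3.5 Weak solitons with arbitrary Kerr coefficients

Let a, b > 0 be arbitrary, fix the indices with χ > 0, and let η → 0. By (5), k ≥ const/η along the whole scan. The scan covers 0 < κ ≤ l₊, and ν stays bounded.

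If s is not an integer, then Q_∞(0) ≠ 0. Equations (11) and (23), together with convergence of the derivatives, give exactly one zero of Q near each positive number s − j, and no others.

It remains to exclude trapped states at large k. Fix one of the finitely many values (8) and one of the sequences (6). Let λ_n be the value of Λ applied to its nth vector. Let z_n be the ratio of that vector's components in the original basis e₁, e₂. With m = 2√(ab),

$$z_{n+1}=\frac{g_{n+1}}{g_{n+1}+\Omega}\cdot\frac{(\lambda_n-4a)z_n-m}{\lambda_n-4b-mz_n},\qquad z_0=0 .$$

Termination requires the numerator and denominator of the second fraction to vanish together, at one of finitely many steps. This is impossible for large Ω if z_n → 0. By induction, z_n → 0 for all n unless λ_i = 4b for some i, which is necessarily unique.

If i = 0, the next vector is a nonzero multiple of e₁, which no X_j annihilates. Then z₂ → 0.

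If i ≥ 1, then z_{i+1} → g_{i+1}(λ_i − λ_{i−1})/(mg_i). The next denominator tends to g_{i+1}(r_{i+1} − r_i), where

$$r_i=\frac{\lambda_i-\lambda_{i-1}}{g_i}=\frac1i+\frac1{i+\kappa}\pm\frac1{2i(i+\kappa)} .$$

For either sign r_i is strictly decreasing, so this limit is nonzero and z_{i+2} → 0. Thus neither sequence terminates.

**Result 4.** *Let a, b > 0 and χ > 0, and suppose s = (√(1+16b) − 1)/2 is not an integer. For all sufficiently weak solitons, 𝒩 = ⌈s⌉. The resonances lie at κ = s − j + O(η), for j = 0, …, ⌈s⌉ − 1.*

For integer s the same argument gives at least s resonances. A positive mismatch therefore guarantees total reflection by sufficiently weak solitons, whatever the Kerr coefficients.

## 4. Wavepacket scattering: the spectral holes

Ref. [6] proposed detecting the resonance as a hole in the transmitted spectrum, and demonstrated this numerically for a structured core. The results above describe these holes in a homogeneous slab.

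Superpose the stationary scattering states with a smooth amplitude φ(k) supported in the single-channel range. The result solves the linearized propagation equations, and its transmitted power spectrum is |φ(k)|²T(k). Near a simple zero k_j, Eq. (9) gives

$$T=\frac{(k-k_j)^2}{\Gamma_j^2}+O(|k-k_j|^3),\qquad \Gamma_j=\left.\frac{|D_eD_o|}{k\,|dQ/dk|}\right|_{k_j},$$

with the derivative taken along the scan. Each resonance thus burns a hole of full depth, with width scale Γ_j.

Take K″ > 0 and let δ → 0 at fixed γ > γ\*, γ ≠ 2. Then η is asymptotically proportional to |δ|, and the scan converges locally to κ² = k² + 2 − γ. Since the zeros are simple, k_j and Γ_j converge to positive limits that depend only on γ. By (22), the limiting upper resonance satisfies

$$\gamma-\gamma_*<k_j^2<\gamma+0.44 .$$

The angular position and width of each hole both scale as |δ|. Its relative width therefore stays finite as the detuning vanishes.

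These statements concern the stationary scattering states. On the limiting scan, Eq. (2) is the linearization of the hyperbolic NLS equation at squared transverse wavenumber γ/2. That problem also has growing sidebands [10–12], which have been observed in normally dispersive slabs [15]. They are absent from the superposition above, but a general input can excite them. They will limit the usable sample length in an experiment.

## 5. Conclusions

We have solved the scattering of a detuned probe by a Kerr soliton at the physical coupling strength, without the paraxial approximation. For equal Kerr coefficients and n₊ ≤ 6n₋/5, Eq. (21) gives the exact number of Fano resonances. For small detuning in a smoothly dispersive material, total reflection occurs exactly when the mismatch is positive and the soliton power is below the threshold (24). Neither a structured core nor a large detuning is required.

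We have not quantified the neighborhood in Result 3. For strongly unequal Kerr coefficients, formula (9) remains exact, but the count has been established only for weak solitons.
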